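\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ZZ}{\mathbb{Z}^{2}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\din}{\partial_{in}}

\begin{document}

\title[Ising Spectral Gap with Free or Minus Corners]
{The Spectral Gap of the 2-D Stochastic Ising Model
with Free or Minus Corners, up to a Polynomial Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a power of $N$, the spectral gap of the stochastic Ising
model in a square of side $2N+1$ whose boundary condition is plus on a central
strip of each side and is free, or minus, around the corners. The gap equals
$N^{O(1)}e^{-B}$, where the barrier $B$ is given explicitly by the surface
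tension. This holds at every subcritical temperature and uniformly in the size
of the corners. For corners of size $m$ with $\log N\ll m\ll N$, the barrier is
asymptotic to $m$ times the axial surface tension in the free case, and to twice
that in the minus case.
\end{abstract}
\maketitle

\section{Introduction and Main Theorem}

Let $V\subset\ZZ$ be finite, and let $\partial V$ consist of the sites outside
$V$ with a nearest neighbor in $V$. An inverse temperature $\beta$ and a
boundary condition $\eta\in\{-1,0,1\}^{\partial V}$, whose zeros are called
\emph{free sites}, determine the Ising measure
\[
 \mu_{V,\eta}(\sigma)\propto\exp\Bigl(\beta\sum_{\langle xy\rangle\subset V}
 \sigma_x\sigma_y+\beta\sum_{\langle xy\rangle:\,x\in V,\,y\in\partial V}
 \sigma_x\eta_y\Bigr),\qquad\sigma\in\{-1,1\}^V .
\]
The stochastic Ising model has generator
$Af(\sigma)=\sum_{x}c(x,\sigma)(f(\sigma^x)-f(\sigma))$, where $\sigma^x$ is
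$\sigma$ flipped at $x$. We assume that the rates are reversible for
$\mu=\mu_{V,\eta}$ and lie between two positive constants. The spectral gap
$\Delta=\Delta(V,\eta)$ is the least nonzero eigenvalue of $-A$. If $\din U$
denotes the set of configurations in $U$ which leave $U$ after some single flip,
then for every nontrivial event $U$,
\begin{equation}\label{E:bottle}
 \Delta\le C|V|\,\frac{\mu(\din U)}{\min(\mu(U),\mu(U^c))}.
\end{equation}

Let $\Lambda_N=[-N,N]^2\cap\ZZ$. For $0\le k\le N$ and $\epsilon\in\{0,-1\}$,
let $\eta^{k,\epsilon}$ equal $1$ on the four \emph{strips} of boundary sites
within distance $k$ of a coordinate axis, and $\epsilon$ on the rest of
$\partial\Lambda_N$. Extending low temperature results of Higuchi and Yoshida
\cite{HY}, Alexander \cite{Al} proved that for every $\beta>\beta_c$ there are
$C,\lambda>0$ with
\begin{equation}\label{E:old}
 \Delta(\Lambda_N,\eta^{k,0})\le Ce^{-\lambda(N-k)},\qquad
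 \Delta(\Lambda_N,\eta^{k,-1})\le Ce^{-\lambda\min(k,N-k)},
\end{equation}
provided $N-k$, respectively $\min(k,N-k)$, exceeds a large multiple of
$\log N$. Other mixed boundary conditions are treated in \cite{AY}. We will
replace the exponents in \eqref{E:old} by the true ones and prove matching lower
bounds.

Let $\tau$ be the surface tension, normalized as the rate of decay of the dual
two-point function (see \eqref{E:twopoint}). It is a norm on $\mathbb R^2$ with
the symmetries of the lattice, and
\[
 \tau_1:=\tau(1,0)=2\beta+\log\tanh\beta,\qquad\tau(1,1)=2\log\sinh2\beta.
\]
Put $m=N-k$. The $\tau$-distances between ends of strips are
\begin{gather*}
 d_1=2k\tau_1,\qquad d_1'=\tau(m,m),\qquad d_2=\tau(N+k,m),\\
 d_3=\tau(N+k,N+k),\qquad d_3'=2N\tau_1,\qquad d_4=\tau(2N,2k).
\end{gather*}
We also put $d_*=\tau(2N,N+k)$, $\alpha=\max(d_1,d_1')$ and
$\alpha'=\min(d_1,d_1')$.

\begin{theorem}\label{T:main}
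Let $\beta>\beta_c$. There is a constant $C$, depending only on $\beta$ and the
bounds on the rates, such that the following hold for all $N\ge2$ and
$0\le k\le N$.

(i) With $B_0=\min\{2m\tau_1,\ \max(d_2-d_1,\ d_*-2d_1)\}$,
\[
 N^{-C}e^{-B_0}\le\Delta(\Lambda_N,\eta^{k,0})\le N^Ce^{-B_0}.
\]

(ii) With $B_{-1}=\max\{2d_2-2\alpha,\ d_2+d_4+\alpha'-3\alpha\}$,
\[
 N^{-C}e^{-B_{-1}}\le\Delta(\Lambda_N,\eta^{k,-1})\le N^Ce^{-B_{-1}}.
\]
\end{theorem}

We have $B_0\ge m\tau_1$ and $B_{-1}\ge2\tau_1\min(k,m)$, so the theorem
contains \eqref{E:old}. Since $\tau$ is smooth and strictly convex, for nearly
single-spin boundary conditions it reads
\begin{align*}
 -\log\Delta(\Lambda_N,\eta^{k,0})&=\tau_1m+O(\log N+m^2/N),\\
 -\log\Delta(\Lambda_N,\eta^{k,-1})&=2\tau_1m+O(\log N+m^2/N),\\
 -\log\Delta(\Lambda_N,\eta^{k,-1})&=2\tau(1,1)k+O(\log N+k^2/N).
\end{align*}
Thus the exact rate is identified as soon as the minority part of the boundary
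is much longer than $\log N$. The mixing time is within a factor $O(N^2)$ of
$1/\Delta$, so it is determined to the same precision. We do not identify the
power of $N$.

Some endpoint cases were known. For the free boundary condition, which is
essentially the case $k=0$ of (i), Martinelli \cite{Ma} and Cesi, Guadagni,
Martinelli and Schonmann \cite{CGMS} found $-\log\Delta$ up to an error $o(N)$.
For the plus boundary condition ($k=N$) the gap is at most $N^{-1}$ up to
logarithms \cite{BM}. After the successive lower bounds of \cite{Ma,MT,LMST},
Ganguly and Gheissari \cite{GG} proved that it is at least $N^{-C}$. Changing
boundary spins one at a time, their theorem gives $\Delta\ge N^{-C}e^{-Cm}$ for
all $k$, but with a constant in the exponent that does not match \eqref{E:old}.

As in \cite{Al}, our upper bounds come from \eqref{E:bottle}. For the lower
bounds we pin interfaces at a bounded number of points by freezing $O(\log N)$
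spins, and we move the pins through the saddle points. An increasing
eigenfunction is nearly constant under each pinned measure, and consecutive
pinned measures overlap. Pinning an interface by a cheap change of boundary spins
is a device of \cite{MT,LMST}, and approximate Poincar\'e inequalities are also
chained one site at a time in \cite{GG}. The relaxation of a single interface is
derived here from the irreversible flip rates of K\"unsch \cite{Ku} (see also
\cite{GB}); we do not use the results of \cite{GG}.

\section{Preliminaries}

Throughout, $\Lambda=\Lambda_N$ and $N$ is large. The positive constants $c,C$
may change from line to line, and ``bounded'' means bounded uniformly in $N$ and
$k$. By comparison of Dirichlet forms we may use the heat-bath rates. We run the
dynamics for all volumes, boundary conditions and initial states with the same
rate-one clocks and the same uniform variables; this coupling preserves order.
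The following facts are standard.
\begin{itemize}
\item[(D1)] Changing $\eta$ at $n$ sites changes $\Delta$ by a factor at most
$e^{Cn}$.
\item[(D2)] Except with probability $e^{C|V|-\Delta t}$, all initial states have
coalesced by time $t$.
\item[(D3)] If $V$ is contained in a square of side $\ell\ge1$, then
$\Delta(V,\eta)\ge e^{-C\ell}$. This is the canonical path bound obtained by
flipping spins in lexicographic order; see \cite{Sc,BKMP}.
\end{itemize}
The barriers $B_\epsilon$ are Lipschitz in $k$. By (D1), it therefore suffices
to prove Theorem \ref{T:main} when $k$ and $m$ both exceed any given multiple of
$\log N$.

There is an increasing $f$ with $Af=-\Delta f$ (cf.\ \cite{Na}). Indeed, the
increasing functions span all functions, so some increasing $f_0$ has a nonzero
projection on the eigenspace, and this projection
$\lim_te^{\Delta t}e^{tA}(f_0-\mu f_0)$ is increasing. We normalize $f$ by
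$f(+)-f(-)=1$, where $\pm$ are the constant configurations; then $|f|\le1$. For
a probability measure $\nu$ put
\[
 I(\nu)=\sum_{x\in V}\nu\bigl(|f(\sigma^x)-f(\sigma)|\bigr).
\]

\begin{lemma}\label{L:grad}
Let $\mu'$ have an increasing density with respect to $\mu=\mu_{V,\eta}$, and
let $\nu=\mu'(\cdot\mid U)$. Then
\[
 I(\nu)\le C|V|\Delta+C|V|^2\nu(\din U).
\]
The last term may be omitted if $U$ is increasing. The same holds with
``decreasing'' in both places.
\end{lemma}

\begin{proof}
Let $\psi$ be the density and $\phi=\psi1_U(2+|V|^{-1}\sum_x\sigma_x)$. We have
\[
 3\Delta\mu'(U)\ge\Delta\mu(f\phi)=\sum\kappa\,
 (f(\sigma^+)-f(\sigma^-))(\phi(\sigma^+)-\phi(\sigma^-)).
\]
The sum is over pairs $\sigma^-\le\sigma^+$ differing at one site, and the
conductance $\kappa$ is comparable to both $\mu(\sigma^\pm)$. If
$\sigma^+\in U$, the increment of $\phi$ is at least
$2\psi(\sigma^+)/|V|\ge(\psi(\sigma^+)+\psi(\sigma^-))/|V|$. If
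$\sigma^+\notin U$ and $\sigma^-\in U$, which is impossible for increasing $U$,
then $\sigma^-\in\din U$ and the increment is at least $-3\psi(\sigma^-)$. Other
pairs contribute nothing. Since the increments of $f$ lie in $[0,1]$, the bound
follows. The decreasing case is symmetric.
\end{proof}

\begin{lemma}\label{L:graph}
Let $\xi\in\{-1,1\}^{\ZZ\setminus V}$. Suppose that the site below each plus
site of $\xi$ is a plus site of $\xi$, and the site above each minus site of
$\xi$ is a minus site of $\xi$. Then $\Delta(V,\xi)\ge c|V|^{-2}$.
\end{lemma}

\begin{proof}
Extend $\sigma$ by $\xi$, and let $a=\cosh2\beta$, $b=\sinh2\beta$. Denote the
four neighbors of $x\in\ZZ$ by $\mathsf{n,s,e,w}$, and for each neighbor $y$ put
$t_y=e^{-2\beta\sigma_x\sigma_y}=a-b\sigma_x\sigma_y$. Let
$r_x=(t_{\mathsf e}+t_{\mathsf w})t_{\mathsf n}$, a sum of two of K\"unsch's
rates, and
\[
 j_x=(t_{\mathsf e}+t_{\mathsf w})(t_{\mathsf s}-t_{\mathsf n})
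 =b(\sigma_{\mathsf n}-\sigma_{\mathsf s})
 \bigl(2a\sigma_x-b(\sigma_{\mathsf e}+\sigma_{\mathsf w})\bigr).
\]
For $x\in V$ we have
$\mu(\sigma^x)/\mu(\sigma)=t_{\mathsf n}t_{\mathsf s}t_{\mathsf e}t_{\mathsf w}$.
The change of variables $\sigma\mapsto\sigma^x$ therefore gives $\mu(j_x)=0$ and
\[
 \mu\bigl(r_x(f(\sigma^x)-f(\sigma))\bigr)=\Cov(f,j_x).
\]
Each monomial in $j_x$ is a translate of another one with the opposite
coefficient. So the sum of $j_x$ over a large box telescopes, and does not depend
on the spins in $V$. Hence $\sum_{x\notin V}\Cov(f,j_x)\le CI(\mu)$.

By hypothesis, for $x\notin V$,
\[
 j_x=\begin{cases}
 -b(1-\sigma_{\mathsf n})(2a-b(\sigma_{\mathsf e}+\sigma_{\mathsf w}))
   &\text{if }\xi_x=1,\\
 \phantom{-}b(1+\sigma_{\mathsf s})(2a+b(\sigma_{\mathsf e}+\sigma_{\mathsf w}))
   &\text{if }\xi_x=-1.
 \end{cases}
\]
Both functions are increasing, and the first remains so after subtracting
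$2b(a-b)\sigma_{\mathsf n}$. A lowest site $y$ of $V$ lies directly above a plus
site, so the FKG inequality yields $\Cov(f,\sigma_y)\le CI(\mu)$. Thus
$\mu(f\mid\sigma_y=1)-\mu(f)\le CI(\mu)$.

Only the monotonicity of $f$ was used, and freezing $y$ at plus preserves the
hypothesis. We may therefore freeze all the sites in turn. Each conditioned
measure has $I\le C|V|\Delta$ by Lemma \ref{L:grad}, so
$f(+)-\mu(f)\le C|V|^2\Delta$. The same bound holds for $\mu(f)-f(-)$.
\end{proof}

We turn to contours. Add to $\ZZ$ the diagonal bonds $\langle x,x+(1,1)\rangle$,
with coupling zero. From now on neighbors, paths and clusters refer to the
resulting triangular lattice. Its dual is hexagonal, and in measuring distances
we place each dual vertex at the center of its square. Assign signs to the free
sites and to the corners of $\Lambda_{N+1}$; the choice does not affect the
weights below.

Suppose the spins outside $\Lambda'\subset\Lambda$ are fixed, and let
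$\cG(\Lambda')$ be the graph of edges dual to bonds meeting $\Lambda'$. An edge
is \emph{free} if its bond ends at a free site. Free edges and duals of diagonals
get weight $w_e=1$, and all others get $w_e=e^{-2\beta}$. The edges separating
unlike signs form a set $F(\sigma)$ of disjoint circuits and paths, the closed
and open \emph{contours}. The ends of the open contours, called \emph{sources},
do not depend on $\sigma$. The probability of $\sigma$ is proportional to
$w(F(\sigma))=\prod_{e\in F(\sigma)}w_e$.

For a finite subgraph $\cH$ of the dual lattice, let $Z_\cH(O)$ be the sum of
$w(F)$ over all $F\subset\cH$ whose set of odd vertices is $O$, and let
$Z_\cH=Z_\cH(\emptyset)$. The \emph{weight} of an event $U$ is
\[
 \bw_{\Lambda'}(U)=Z_{\cG(\Lambda')}^{-1}\sum_{\sigma\in U}w(F(\sigma)),
 \qquad\bw=\bw_\Lambda.
\]
We may replace $\mu$ by $\bw$ in \eqref{E:bottle}.

The ratio $Z_\cH(O)/Z_\cH\le1$ is the correlation
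$\langle\prod_{x\in O}\sigma_x\rangle_\cH$ of the Ising model on $\cH$ with
couplings $\tanh^{-1}w_e\in(0,\infty]$. Write $g_\cH(x,y)$ for its two-point
function. By the Griffiths inequalities, $g_\cH$ increases with $\cH$, and
$g_\cH(x,y)\ge g_\cH(x,z)g_\cH(z,y)$. If $\cH$ has no free edges, $g_\cH$ is at
most the two-point function $g$ of the square lattice at the dual temperature.
The latter satisfies (see \cite{MW,Al2})
\begin{equation}\label{E:twopoint}
 c(1+|x-y|)^{-C}e^{-\tau(x-y)}\le g(x,y)\le e^{-\tau(x-y)}.
\end{equation}
The norm $\tau$ is smooth away from $0$ and obeys the sharp triangle inequality
$\tau(x)+\tau(y)-\tau(x+y)\ge c(|x|+|y|-|x+y|)$; see \cite{PV} and
\cite[Section 2.2]{LMST}. The \emph{$\theta$-diamond} of a segment $[u,v]$ is the
closed rhombus with diagonal $[u,v]$ whose sides make the angle $\theta$ with it.
For $x$ not in the interior of this diamond, it follows that
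\begin{equation}\label{E:sharp}
 \tau(x-u)+\tau(v-x)-\tau(v-u)\ge c_\theta\min(|x-u|,|x-v|).
\end{equation}
By symmetry and convexity, $\tau(x,y)$ is nondecreasing in $|x|$ and $|y|$, and
is at least $\frac12(|x|+|y|)\tau(1,1)$. In particular
\begin{equation}\label{E:order}
 d_1+m\tau_1\le d_2\le d_3\le d_4\le d_*\le d_3+m\tau_1,\qquad
 d_2\le d_3'\le d_4.
\end{equation}

The next inequalities are versions of the random-line inequalities of Pfister
and Velenik \cite{PV}. For a self-avoiding path $\gamma\subset\cH$, let
$[\gamma]$ consist of its edges and all edges at its inner vertices, and put
$q_\cH(\gamma)=w(\gamma)Z_{\cH\setminus[\gamma]}/Z_\cH$. Then
\begin{gather}
 q_\cH(\gamma)\le q_{\cH'}(\gamma)\quad
   \text{if }\gamma\subset\cH'\subset\cH,\label{E:qmon}\\
 g_\cH(x,y)\le\sum_{\gamma:x\to y}q_\cH(\gamma)\le3g_\cH(x,y),\label{E:qsum}\\
 \sum_{\gamma:x\to z\to y}q_\cH(\gamma)\le9g_\cH(x,z)g_\cH(z,y).\label{E:qvia}
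\end{gather}
For \eqref{E:qmon}, write $Z_\cH/Z_{\cH\setminus[\gamma]}=
\langle\prod_{e\in[\gamma]\cap\cH}(1+w_e\sigma_e)\rangle_{\cH\setminus[\gamma]}$,
where $\sigma_e$ is the product of the two spins on $e$, and use the Griffiths
inequalities. For \eqref{E:qsum}, each $F$ with odd vertices $x,y$ satisfies
$F\cap[\gamma]=\gamma$ for at least one and at most three paths
$\gamma:x\to y$. For \eqref{E:qvia}, cut $\gamma$ at $z$ into $\gamma',\gamma''$
and use $q_\cH(\gamma)\le q_\cH(\gamma')q_{\cH\setminus[\gamma']}(\gamma'')$.

A \emph{strand} of $F$ is a path $\gamma$ without free edges such that
$F\cap[\gamma]=\gamma$. Its \emph{cost} is the $\tau$-distance between its ends.
Any piece of a contour that avoids the free edges is a strand.

\begin{lemma}\label{L:strands}
Let $\cH\subset\cG(\Lambda)$. Among the sets $F\subset\cH$ with prescribed odd
vertices, consider those containing $n$ edge-disjoint strands of total cost at
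least $E$. The sum of their weights $w(F)$ is at most $N^{Cn}e^{-E}Z_\cH$.
\end{lemma}

\begin{proof}
Fix the strands $\gamma_1,\dots,\gamma_n$, and let
$\cH_i=\cH\setminus\bigcup_{j<i}[\gamma_j]$. Since
$Z_{\cH_{n+1}}(O)\le Z_{\cH_{n+1}}$ for every $O$, the sets $F$ with these
strands contribute at most $Z_\cH\prod_iq_{\cH_i}(\gamma_i)$. Sum over
$\gamma_n,\dots,\gamma_1$ in turn, keeping their ends fixed. By \eqref{E:qmon} we
may delete the free edges in each sum, and then \eqref{E:qsum} and
\eqref{E:twopoint} apply. Finally sum over the ends.
\end{proof}

\begin{lemma}\label{L:far}
Let $\cH\subset\cG(\Lambda)$, let $\cH^0$ be $\cH$ without its free edges, and
let $\gamma$ be a path in $\cH^0$. Suppose that every path in $\cH$ from
$[\gamma]$ to a free edge reaches distance $r$ from its starting point. Then
$q_{\cH^0}(\gamma)\le\exp(N^Ce^{-cr})\,q_\cH(\gamma)$.
\end{lemma}

\begin{proof}
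The ratio $q_{\cH^0}(\gamma)/q_\cH(\gamma)$ telescopes into a product, over
$e\in[\gamma]\cap\cH$ and free edges $e'$, of factors
\[
 \frac{Z_{\cK+e+e'}Z_\cK}{Z_{\cK+e}Z_{\cK+e'}}
 \le1+\langle\sigma_e\sigma_{e'}\rangle_\cK
 -\langle\sigma_e\rangle_\cK\langle\sigma_{e'}\rangle_\cK
 \le1+2\max_{x\in e,\,y\in e'}g_\cK(x,y),
\]
with $\cK\subset\cH$. The second step is Lebowitz's inequality \cite{Le}, which
bounds a four-point function by the sum of the three products of two-point
functions. Every $F$ contributing to $g_\cK(x,y)$ has a strand of cost at least
$cr$, so Lemma \ref{L:strands} applies.
\end{proof}

An analogue of the last lemma of this section for the FK model appears in
\cite{Al2}.

\begin{lemma}\label{L:half}
Let $x,y$ be dual sites with $|x-y|\le4N$, lying on the boundary of a closed
half-plane $P$. The two-point function of the dual lattice restricted to $P$
satisfies $g_P(x,y)\ge N^{-C}e^{-\tau(x-y)}$.
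\end{lemma}

\begin{proof}
Let $P_z$ be the translate of $P$ with $z$ on its boundary. Each path from $x$ to
$y$ lies in $P_z$ for one of its own vertices $z$. Applying
\eqref{E:qmon}--\eqref{E:qvia} in boxes increasing to the plane gives
$g(x,y)\le9\sum_zg_{P_z}(x,z)g_{P_z}(z,y)$. By \eqref{E:twopoint} the terms with
$|z-x|>CN$ are negligible, so some term is at least $N^{-C}e^{-\tau(x-y)}$. With
$z'=x+y-z$, translation invariance shows that this term equals
$g_P(z',y)g_P(x,z')\le g_P(x,y)$.
\end{proof}

\section{Pinned Interfaces}\label{S:pin}

Let $Q=[-N-\frac12,N+\frac12]^2$, let $\theta>0$ be a small absolute constant,
and let $L=K\log N\le k$. The large constant $K$ will be fixed in Lemma
\ref{L:conc}; until then no other constant depends on it.

A \emph{chord} is a segment, or a broken line of two segments, lying in $Q$ with
both ends on $\partial Q$. A \emph{diagram} consists of at most four chords,
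which may touch but not cross, together with a function $s$ with values $\pm1$.
This function changes sign exactly across the chords and across the rays
prolonging them radially outside $Q$. We denote the segments by $[u_i,v_i]$,
allow them to have length zero, and call $u_i,v_i$ their \emph{tips}. Let $D_i$
and $\hat D_i$ be their $\theta$- and $2\theta$-diamonds. We require that no
$\hat D_i$ meet the interior of another. The \emph{energy} of the diagram is
$E=\sum_i\tau(v_i-u_i)$.

A boundary condition $\zeta$ is \emph{compatible} with the diagram if $\zeta=s$
except at free sites, and the free sites form a bounded number of arcs which
avoid the strips and all the $\hat D_i$. In this section free sites are assigned
the sign $s$.

If $[u_i,v_i]$ has slope in $[-1,1]$, its \emph{corridor} $V_i$ is the set of
sites of $\Lambda\cap D_i$ whose abscissa differs by at least $C_0$ from those of
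both tips. For steeper segments we use ordinates. Here $C_0=C_0(\theta)$ is
large. Let $S$ be the set of sites of $\Lambda\setminus\bigcup_iV_i$ within
distance $3$ of
\[
 \bigcup_i\{z\in D_i:\min(|z-u_i|,|z-v_i|)\le L\}.
\]
We will freeze $\sigma=s$ on $S$, so that each corridor has walls of length $L$
at both ends. Put $\Lambda'=\Lambda\setminus S$. Ties in these definitions (a
site on a boundary curve or a chord, a column or row at distance exactly $C_0$, a
slope $\pm1$) may be resolved either way.

The neighbors of $V_i$ lie well inside $\hat D_i$. So they are not free, they
belong to no other corridor, and their sign $s$ is given by the side of the line
$u_iv_i$ on which they lie. As $D_i\cap Q$ is convex, Lemma \ref{L:graph} applies
after a lattice symmetry, and
\begin{equation}\label{E:corrgap}
 \Delta(V_i,s)\ge cN^{-4}.
\end{equation}
We have $|S|\le CL$, and $S\cup\Lambda^c$ has a bounded number of components. The
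graph $\cG(\Lambda')$ has one source at each end of each nonempty corridor, and
no other sources.

The \emph{gate} of $V_i$ is the set of its neighbors in $\Lambda'\setminus V_i$.
Consider the convex function
\[
 e_i(x)=\tau(x-u_i)+\tau(v_i-x)-\tau(v_i-u_i).
\]
By \eqref{E:sharp} there is $c_1>0$ with $e_i\ge3c_1L$ on the gate. The
\emph{core} is $\bigcup_i\{x\in V_i:e_i(x)\le c_1L\}$. It contains every site of
$\Lambda'$ having a neighbor with the opposite value of $s$. A \emph{defect} is a
path in $\Lambda'$, disjoint from the core, on which $\sigma=-s$. Let $G_\ell$ be
the event that $\sigma=s$ on $S$ and all defects have diameter less than $\ell$.
With $r=c_2L$ for a small constant $c_2$, the \emph{pinned measure} is
\[
 \nu=\mu_{\Lambda,\zeta}(\cdot\mid\Omega),\qquad\Omega=G_r.
\]

On $\Omega$, the two sources of $V_i$ are joined by a contour
$\lambda_i\subset\cG(V_i)$. Otherwise a contour would run from a source to the
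gate, and one side of its final part in $\{e_i\ge2c_1L\}$ would be a defect of
diameter at least $r$.

For $\log N\le\ell\le r$, call a configuration with $\sigma=s$ on $S$
\emph{$\ell$-regular} if the contours $\lambda_i$ exist, $e_i\le c_1L/2$ on
$\lambda_i$, and every strand of a closed contour has cost less than $c_3\ell$.
For small $c_3$, such a configuration belongs to $G_\ell$. To see this, note first
that every closed contour has diameter less than $\ell$. This is clear if it has
no free edge. Otherwise it visits its free edges in their cyclic order on
$\partial Q$, and consecutive ones are within distance $Cc_3\ell$. Since one of
the intervening arcs contains a strip, all these edges lie in an arc of length
$Cc_3\ell$, which gives the claim. Now the configuration $\sigma^\lambda$ whose
only contours are the $\lambda_i$ differs from $s$ only on
\begin{equation}\label{E:halfcore}
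 \bigcup_i\{x\in V_i:e_i(x)\le c_1L/2+C\}.
\end{equation}
Hence each defect is surrounded by a closed contour.

\begin{lemma}\label{L:static}
If $K$ is large, then $\bw(\Omega)\ge e^{-E-CL}$, and for $\log N\le\ell\le r$,
\[
 \nu(G_\ell^c)\le\nu(\sigma\text{ is not $\ell$-regular})\le N^Ce^{-c\ell}.
\]
\end{lemma}

\begin{proof}
We first show that the sources $u_i^*,v_i^*$ of $V_i$ satisfy
\begin{equation}\label{E:corr}
 g_{\cG(V_i)}(u_i^*,v_i^*)\ge N^{-C}e^{-\tau(v_i-u_i)}.
\end{equation}
Let $K_0$ be a large constant. If $|v_i-u_i|\le10K_0\log N$, a single path gives
\eqref{E:corr}. Otherwise, note that one of the two triangular halves of $D_i$
lies in $Q$. In this triangle choose dual sites $x,y$ at distance between $3$ and
$5$ from the base, and at distance about $K_0\log N$ from $u_i$ and $v_i$
respectively. Let $P$ be the half-plane bounded by the line $xy$ and facing away
from the base. A path in $P$ from $x$ to $y$ which leaves $\cG(V_i)$ comes within
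bounded distance of a slanted side of the triangle. By \eqref{E:qvia} and
\eqref{E:sharp}, such paths contribute at most $N^{C-cK_0}e^{-\tau(x-y)}$ to
\eqref{E:qsum}. Lemma \ref{L:half} and \eqref{E:qmon} now give
$g_{\cG(V_i)}(x,y)\ge N^{-C}e^{-\tau(x-y)}$. Joining $x$ and $y$ to the sources by
paths of length $O(\log N)$ proves \eqref{E:corr}.

Next let $\cG(V_i)\subset\cH\subset\cG(\Lambda')$. By \eqref{E:corr},
\eqref{E:qsum} and \eqref{E:qvia}, for large $K$ the sum of
$q_{\cH^0}(\lambda_i)$ over paths $\lambda_i:u_i^*\to v_i^*$ in
$\{e_i\le c_1L/2\}$ is at least $N^{-C}e^{-\tau(v_i-u_i)}$. A path from
$[\lambda_i]$ to a free edge must pass the gate, so by Lemma \ref{L:far} the same
holds for $q_\cH$. Choosing the $\lambda_i$ one after another, we get
\[
 \sum_\lambda w(\lambda)Z_{\cG(\Lambda')\setminus[\lambda]}
 \ge N^{-C}e^{-E}Z_{\cG(\Lambda')},\qquad\lambda=\textstyle\bigcup_i\lambda_i.
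\]
Given $\lambda$, pick an even subgraph of $\cG(\Lambda')\setminus[\lambda]$ with
probability proportional to $w$. It is the contour set of a ferromagnetic Ising
configuration $\xi$, which is plus off $\Lambda$ and constant on each component
of $S\cup\Lambda^c$. By FKG, $\xi=1$ on $S$ with probability at least $c$. By
Lemma \ref{L:strands}, all its strands cost less than $c_3r$ with probability
$1-o(1)$. When both happen, $\xi\sigma^\lambda$ is $r$-regular. Therefore
\begin{equation}\label{E:lower}
 \bw_{\Lambda'}(\Omega)\ge N^{-C}e^{-E}.
\end{equation}
This gives the first assertion, because $\cG(\Lambda)$ has only $O(L)$ more edges
than $\cG(\Lambda')$.

If $\sigma\in\Omega$ is not $\ell$-regular, we can either cut some $\lambda_i$ at
a point where $e_i>c_1L/2$, or add a strand of a closed contour. Either way we
obtain a bounded number of edge-disjoint strands of total cost at least
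$E+c\ell-C$. Now apply Lemma \ref{L:strands} and \eqref{E:lower}.
\end{proof}

In the rest of this section $f$, $I$ and $\Delta$ refer to a fixed boundary
condition $\eta$ on $\Lambda$, which need not equal $\zeta$.

\begin{lemma}\label{L:conc}
One can choose $T\le N^C$ and $K$ so that every pinned measure $\nu$ has the
following properties.

(a) $\nu(|f-\nu f|)\le2TI(\nu)+N^{-10}$.

(b) If $\nu'$ has the same diagram and a boundary condition $\zeta'\le\zeta$,
then $\nu'f\le\nu f+N^{-10}$.

(c) If the diagram is empty, $s\equiv1$ and $\zeta\ge\eta$, then
$\nu f\ge e^{-\Delta T}f(+)-N^{-10}$. If it is empty, $s\equiv-1$ and
$\zeta\le\eta$, then $\nu f\le e^{-\Delta T}f(-)+N^{-10}$.
\end{lemma}

\begin{proof}
Let $\ell=K_1\log N$, $T_0=e^{C_1\ell}$ and $T=T_0+N^7$, where we choose $C_1$,
then $K_1$, and then $K$ large. Let $X_t$ be the dynamics with boundary condition
$\zeta$ and with $S$ frozen, started from $\nu$. Let $\tilde X_t$ be the
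stationary process obtained by suppressing the flips which leave $\Omega$. Such
flips are possible only outside $G_{r/3}$. By Lemma \ref{L:static},
$X=\tilde X$ up to time $T$ except with probability $TN^Ce^{-cr}\le N^{-30}$. We
will find a configuration $\Xi$, determined by the updates alone, such that
\begin{equation}\label{E:forget}
 \mathbb P(\tilde X_T\ne\Xi)\le N^{-11}.
\end{equation}

Call $x\in\Lambda'$ \emph{quiet} if its component in
$\Lambda'\cap(x+[-\ell-1,\ell+1]^2)$ misses the core. For quiet $x$, let $R_x$ be
its component in $\Lambda'\cap(x+[-\ell,\ell]^2)$. Let $X^x_t$ be the dynamics on
$R_x$ started from the constant $s(x)$, with boundary values $s(x)$ in $\Lambda$
and $\zeta$ on $\partial\Lambda$. Suppose for definiteness that $s(x)=1$, so that
$X_t\le X^x_t$ on $R_x$, and let $\mu^+$ be the equilibrium of $X^x$.

If $\sigma\in G_{r/3}$, every modification of $\sigma$ in $R_x$ lies in $\Omega$.
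So, except with probability $N^Ce^{-cr}$, the conditional law of $\nu$ in $R_x$
given the other spins is an Ising measure. Reveal the minus clusters attached to
its minus boundary spins. If they do not reach $x$, the conditional mean of
$\sigma_x$ is at least $\mu^+(\sigma_x)$. If they do, there is a defect of
diameter at least $\ell$. Thus $\mu^+(\sigma_x)-\nu(\sigma_x)\le N^Ce^{-c\ell}$.
With (D2) and (D3) this gives $\mathbb P(X_t(x)\ne X^x_t(x))\le CN^{-30}$ for
$T_0\le t\le T+1$. A disagreement persists until the clock at $x$ rings.
Integrating over $t$ and summing over $x$, we find that except with probability
$N^{-20}$,
\begin{equation}\label{E:quiet}
 X_t(x)=X^x_t(x)\quad\text{for all quiet $x$ and all }t\in[T_0,T].
\end{equation}

Assume \eqref{E:quiet}. A site which is not quiet lies in some $V_i$, at
sup-distance at least $\ell+4$ from the gate. Split this gate into $\Gamma^+$ and
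$\Gamma^-$ according to $s$; the two parts are at distance at least $cL$. At time
$T_0$ start three processes on $V_i$ from $X_{T_0}$. The process $Y$ has boundary
condition $s$. The process $Y^+$ has the same, except that it reads the current
values of $X$ on $\Gamma^-$. The process $Y^-$ reads them on $\Gamma^+$ instead.
Then both $X$ and $Y$ lie between $Y^-$ and $Y^+$.

Consider the layer of sites $x\in V_i$ whose sup-distance from $\Gamma^+$ lies in
$[\ell+2,\ell+4)$. These sites are quiet, with $s(x)=1$ and $R_x\subset V_i$. So
$X\le Y^+\le X^x$ on $R_x$, and by \eqref{E:quiet}, $Y^+=X$ on the layer
throughout $[T_0,T]$. Discrepancies between $Y^+$ and $X$ originate next to
$\Gamma^+$, and therefore never cross the layer. Arguing likewise for $Y^-$, we
get $X_T=Y_T$ at all non-quiet sites of $V_i$. By \eqref{E:corrgap} and (D2),
$Y_T$ does not depend on $Y_{T_0}$, except with probability $e^{-cN^3}$.

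Define $\Xi$ to be $s$ on $S$ and $X^x_T(x)$ at quiet $x$. At the remaining sites
let it be $Y_T$, computed from the all-plus state at time $T_0$. Then
\eqref{E:forget} holds.

By stationarity, $\mathbb E|f(\tilde X_T)-f(\tilde X_0)|\le TI(\nu)$. Applying
this and \eqref{E:forget} to two independent initial states gives (a). Part (b)
holds because $\Xi$ is increasing in $\zeta$. In the first case of (c) all sites
are quiet, so $\Xi$ dominates the state at time $T$ of the $\eta$-dynamics
started from all plus. Under that state $f$ has mean $e^{-\Delta T}f(+)$. The
second case is symmetric.
\end{proof}

From now on $K$ is fixed. A \emph{route} is a family of diagrams with compatible
boundary conditions. It starts at the empty diagram with $s\equiv-1$ and
$\zeta\le\eta$, and ends at the empty diagram with $s\equiv1$ and
$\zeta\ge\eta$. It is made of a bounded number of moves of three kinds:
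\begin{itemize}
\item the tips move linearly, and $\zeta_y$ changes only when the end of a chord
passes $y$;
\item a segment of length zero is inserted or deleted, or the segments are
regrouped into different chords with the same $s$;
\item $\zeta$ is lowered while the diagram is kept fixed.
\end{itemize}

\begin{lemma}\label{L:route}
Let $B\ge0$. Suppose that every pinned measure along some route satisfies
\begin{equation}\label{E:afford}
 I(\nu)\le N^Ce^B\Delta+N^{-10}/T.
\end{equation}
Then $\Delta\ge N^{-C'}e^{-B}$.
\end{lemma}

\begin{proof}
During a linear motion, a site enters or leaves each of $S$, $V_i$ and $\{s=1\}$
a bounded number of times, since these conditions are semialgebraic in time and
of bounded complexity. Resolving ties one at a time, we divide the moves of the
first two kinds into $O(N^2)$ steps. In each step the tips move by at most $1$,
$s$ changes at no more than one site, and $S$, the $V_i$ and $\zeta$ change at a
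bounded number of sites.

Use primes for the data after a step. Let $\Omega_0$ be the set of configurations
obtained from $\ell$-regular ones by setting $\sigma=s$ on $S'\setminus S$, with
$\ell=K_1\log N$ as above. For $\sigma\in\Omega_0$, obtain $\sigma'$ by setting
the spins on $S'$ equal to $s'$; this changes at most one spin. Apart from a
bounded number of sites, the set \eqref{E:halfcore} lies in both cores. So the
defects of $\sigma$, and those of $\sigma'$ for the new data, have diameter at
most $C\ell<r$. Thus $\sigma\in\Omega$ and $\sigma'\in\Omega'$.

It follows that $\nu(\Omega_0)\ge c$ and
$\mu_{\Lambda,\zeta'}(\Omega')\ge c\mu_{\Lambda,\zeta}(\Omega)$. The latter also
holds with the roles exchanged, so $\nu'(\sigma')\ge c\nu(\sigma)$ on $\Omega_0$.
Average the inequality
\[
 |\nu f-\nu'f|\le|\nu f-f(\sigma)|+|f(\sigma)-f(\sigma')|+|f(\sigma')-\nu'f|
\]
over $\Omega_0$. By Lemma \ref{L:conc}(a) we get
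$|\nu f-\nu'f|\le C(TI(\nu)+TI(\nu')+N^{-10})$. Now sum over the steps, using
Lemma \ref{L:conc}(b) for moves of the third kind and Lemma \ref{L:conc}(c) at
the two ends. The result is $e^{-\Delta T}\le N^Ce^B\Delta+CN^{-8}$. So either
$\Delta\ge1/T$ or $\Delta\ge N^{-C}e^{-B}$.
\end{proof}

It remains to give a criterion for \eqref{E:afford}. Let $\rho$ be the
pseudometric obtained from $\tau$ by making travel along each free arc of $\zeta$
costless. The ends of the chords cut $\partial Q$ into plus and minus arcs,
according to the sign of $s$ outside $Q$. A noncrossing pairing $\pi$ of these
ends partitions the plus arcs into blocks, a block consisting of the arcs which
border one region. Write $\pi'\le\pi$ if the partition of $\pi'$ refines that of
$\pi$, and let $E(\pi)$ be the sum of $\rho$ over the pairs of $\pi$.

\begin{lemma}\label{L:excess}
Let $\pi$ be the pairing given by the chords of a diagram, and suppose that
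$\zeta\le\eta$ except at $O(\log N)$ sites. Then
\[
 I(\nu)\le N^Ce^{E-E^*}\Delta,\qquad E^*=\min_{\pi'\le\pi}E(\pi').
\]
If there are no free sites and every bent chord bulges toward its plus side, then
$E(\pi)$ may be replaced by $E$ in this minimum. The same holds for
$\zeta\ge\eta$ with plus and minus exchanged.
\end{lemma}

We call $E-E^*$ the \emph{excess} of the diagram.

\begin{proof}
Surround each tip by a ball of large constant radius. Let $U$ be the event that
for every $i$ the balls at $u_i$ and $v_i$ are joined by a minus path, which may
use boundary sites; nothing is required if the two balls overlap. This event is
decreasing, and it contains $\Omega$ because the $\lambda_i$ exist there.
Replacing $\zeta$ by $\min(\zeta,\eta)$ changes probabilities by a factor at most
$N^C$, so Lemma \ref{L:grad} gives
\[
 I(\nu)\le\frac{\bw(U)}{\bw(\Omega)}\,
 I\bigl(\mu_{\Lambda,\zeta}(\cdot\mid U)\bigr)\le N^Ce^E\,\bw(U)\,\Delta.
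\]

To bound $\bw(U)$ we may, at the price of a constant factor, make the spins of
$\Lambda$ in the balls minus and assume that each arc contains several sites. For
each chord there is then a minus path joining the minus arcs at its two ends and
passing through its bend. So the open contours realize a pairing $\pi'\le\pi$.
Follow each open contour, skipping from its first to its last visit to each free
arc that we meet. This produces a bounded number of strands of total cost at
least $E(\pi')-C$.

Suppose now that there are no free sites, that $\pi'=\pi$, and that the chord
$azb$ bulges toward its plus side. The contour from $a$ to $b$ has $z$ on its
minus side. It must therefore meet the ray from $z$ pointing away from the
midpoint of $[a,b]$. Cutting it there gives two strands whose cost is, by
convexity, at least $\tau(z-a)+\tau(b-z)-C$. In all cases Lemma \ref{L:strands}
yields $\bw(U)\le N^Ce^{-E^*}$.
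\end{proof}

\section{Proof of Theorem \ref{T:main}$(i)$}

In coordinates we write $N,k$ for $N+\frac12,k+\frac12$; this changes all
energies by $O(1)$. Label the ends of the strips counterclockwise by
\[
 a_1=(-k,-N),\quad a_2=(k,-N),\quad a_3=(N,-k),\quad\dots,\quad a_8=(-N,-k),
\]
and call the four free arcs SW, SE, NE and NW. Points on adjacent free arcs are
at $\tau$-distance at least $d_1$, and points on opposite ones at distance at
least $d_3$. Put $h=d_2-d_1$ and $h'=d_*-2d_1$. By \eqref{E:order},
\begin{equation}\label{E:hh}
 m\tau_1\le h\le2m\tau_1,\qquad h'\le m\tau_1+d_3-2d_1.
\end{equation}
If $h'\le h$, then $B_0=h$. If $h'>h$, then $B_0=\min(2m\tau_1,h')$ and
$d_3>2d_1$.

\medskip
\emph{The upper bound.} When $h'\le h$, call a set of free sites \emph{large} if
it meets all four free arcs. When $h'>h$, call it large if it meets all four
sides of the square and at least three free arcs. The \emph{contacts} of a minus
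cluster in $\Lambda$ are the free sites adjacent to it. Let $U$ be the event that
some minus cluster has a large set of contacts.

For the empty diagram with $s\equiv1$ we have $\Omega\subset U^c$. For the
diagram with a chord along each strip and $s=-1$ inside $Q$ we have
$\Omega\subset U$. Indeed, on $\Omega$ every rectangle of width $2r$ avoiding the
diamonds is crossed lengthwise by a minus path, and such crossings link all eight
halves of the free arcs. By Lemma \ref{L:static}, both $U$ and $U^c$ have weight
at least $N^{-C}e^{-4d_1}$. In view of \eqref{E:bottle} and Lemma
\ref{L:strands}, it suffices to find in each $\sigma\in\din U$ a bounded number
of edge-disjoint strands of total cost at least $4d_1+B_0-C$.

Assign the sign plus to the free sites. Suppose $\sigma^x\notin U$, and let
$M\ni x$ be the cluster with a large set of contacts. The outer contour of $M$
passes the contacts in cyclic order. Cut it at its visits to the hexagon around
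$x$. Each piece borders either $x$ alone or a single component of
$M\setminus\{x\}$, so no piece has a large set of contacts. Collect consecutive
pieces until the union of their contacts first becomes large. We obtain two sets
of contacts $J,J'$, neither of them large, whose union is large.
Counterclockwise, let $J$ run from $q$ to $p'$, and $J'$ from $q'$ to $p$.

The boundary arcs between consecutive points of $J\cup J'$ will be called
\emph{gaps}. Each gap is spanned by one strand, or by two strands meeting near
$x$. A gap contains at most one strip, except that when $h'>h$ one gap may
contain two. Let $n_1,n_2,n_3,n_4$ be the numbers of strips in the arcs $(p,q)$,
$(q,p')$, $(p',q')$, $(q',p)$, so that $\sum n_j=4$. Put
\[
 Y=\tau(x-p)+\tau(x-q)+\tau(x-p')+\tau(x-q'),\qquad X=Y-(n_1+n_3)d_1.
\]
Take the four strands from $x$ to $p,q,p',q'$, and those spanning the other gaps
which contain strips. Their total cost is at least $4d_1+X-C$. We may add
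$d_3-2d_1$ to this if a gap inside $J$ or $J'$ contains two strips. Note that
$Y\ge\tau(p-p')+\tau(q-q')$.

We claim that
\begin{equation}\label{E:claim}
 X\ge h\qquad\text{if }n_1,n_3\le1\text{ and }n_2,n_4\le2.
\end{equation}
If $n_2,n_4\ge1$, then one of the pairs $\{p,p'\}$, $\{q,q'\}$ lies on opposite
arcs and the other on distinct arcs, so $X\ge d_3-d_1\ge h$. Otherwise we may
assume that $p\in{}$SW, $q,p'\in{}$SE and $q'\in{}$NE. After a diagonal
reflection we may also assume that $p'=(N,y)$ with $y\le-k$. Then
\[
 \tau(q-q')\ge(k-y)\tau_1,\qquad
 \tau(p-p')\ge\tau(p-a_3)-(-k-y)\tau_1.
\]
Since $\tau(p-a_3)\ge\min(d_2,d_3')=d_2$, we get $Y\ge d_2+d_1$. This proves
\eqref{E:claim}.

If $h'\le h$, the hypotheses of \eqref{E:claim} hold because neither $J$ nor $J'$
is large, and we are done. So assume $h'>h$.

\emph{Case 1.} $n_1=2$ (or, symmetrically, $n_3=2$). We may assume that $(p,q)$
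contains the bottom and right strips. As $J\cup J'$ meets every side, $p$ is on
the bottom and $q$ is on the right. If $n_3=1$, by reflection we may assume that
$(p',q')$ contains the top strip. Then $Y\ge d_3+(N+k)\tau_1$, and $X\ge h'$ by
\eqref{E:hh}. If $n_3=0$, then $p'$ and $q'$ are on the same free arc. They are
not both on the right side, since $J'$ would then be large, and likewise not both
on the bottom. By reflection we may assume that one of them is on the top. Then
\[
 Y\ge\tau(x-p)+(N-x_1)\tau_1+(N-x_2)\tau_1\ge\tau((N,N)-p)\ge d_*,
\]
and again $X\ge h'$.

\emph{Case 2.} $n_1,n_3\le1$, and two of $p,q,p',q'$ are on opposite sides of the
square. If $n_1+n_3\le1$, then $X\ge d_3'-d_1=2m\tau_1$. If all $n_j=1$, then
$X\ge2d_3-2d_1\ge2m\tau_1$. Otherwise we may assume that $p\in{}$SW,
$q,p'\in{}$SE and $q'\in{}$NE, and by reflection that $p$ is on the left side.
Then $q$ is on the bottom. Both $\tau(p-p')$ and $\tau(q-q')$ are at least
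$(N+k)\tau_1$, so $X\ge2m\tau_1$.

\emph{Case 3.} $n_1,n_3\le1$, and all four points lie on two adjacent sides. No
gap contains a whole side, so we may assume that $p,q,p',q'$ occur in this order
along the bottom and right sides. Then $J'$ meets all four sides. Not being
large, it misses two opposite free arcs, and $J$ meets one of these. Hence the
arc $(p,q')$ contains exactly two strips, and the other two lie in a single gap
inside $J'$. By \eqref{E:claim} and \eqref{E:hh}, the total cost is at least
$4d_1+h+(d_3-2d_1)-C\ge4d_1+h'-C$.

This proves the upper bound.

\medskip
\emph{The lower bound.} Let $b=K'\log N$, with $K'$ large compared to $K$, and
assume $k,m\ge100b$. Obtain $\eta$ from $\eta^{k,0}$ by placing a \emph{buffer}
of $b$ minus sites just beyond each end of the right, top and left strips. By
(D1) it suffices to bound $\Delta(\Lambda,\eta)$. Let $a_3'=(N,-k-b)$ and
$a_8'=(-N,-k-b)$. We describe two routes. Route A satisfies \eqref{E:afford} with
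$B=2m\tau_1$, and route B satisfies it with $B=\max(h,h')$. Lemma \ref{L:route}
then completes the proof.

The two coordinates, truncated to $[-k,k]$, are constant on each free arc. Hence
$\rho$ is at least $\tau_1$ times the increment of either truncated coordinate.
In particular $\rho=\tau$ between points of the same strip.

\emph{Step 1.} Start with $s\equiv-1$ and $\zeta=-|\eta|$. Grow a chord along
each strip from its midpoint, ending with $\zeta=\eta$. The excess is zero.

\emph{Step 2.} Let $v$ and $u$ be the left and right ends of the bottom chord.
Slide $u$ along $\partial Q$ from $a_2$ to $a_3'$. On route A slide $v$
symmetrically to $a_8'$, and on route B keep $v=a_1$. Let $\zeta=1$ on the arc
from $v$ to $u$, and $\zeta=\eta$ elsewhere. Raising the boundary condition in
this way keeps the free sites out of the diamonds. The energy is
$E=3d_1+\tau(u-v)$.

Lemma \ref{L:excess} does not give the required bound here, and we argue
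directly. Assign the sign plus to the free sites. Let $U'$ be the event that no
plus path joins two of the six boundary arcs between the buffers. Then
$\Omega\subset U'$. Indeed, the contours $\lambda_i$ enclose the three upper
strips, and a plus path from an upper free arc to another arc would contain a
defect of diameter at least $b/2>r$. We claim that
\begin{equation}\label{E:well}
 \bw(U')\le N^Ce^{-E},\qquad\bw(\din U')\le N^Ce^{-E-cb},
\end{equation}
with $c,C$ independent of $K'$.

On $U'$, the ends of each of the six arcs are joined by a contour using no free
edges of the other arcs. The bottom contour contains a \emph{main strand}, from a
point $p$ of the arc $[a_8',v]$ to a point $q$ of the arc $[u,a_3']$. We have
$\tau(q-p)\ge\tau(u-v)$, by the monotonicity of $\tau$ in each coordinate and the
inequality $d_2\le d_3'$. Lemma \ref{L:strands} gives the first bound.

On $\din U'$, two of the six contours pass next to the same site $x$. To each of
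the five upper contours attach a \emph{zone}: the $b/10$-neighborhood of its free
arc, or of the $\theta$-diamond of its strip. The zones are at distance at least
$b/2$ from one another. A contour which leaves its zone supplies an additional
cost $cb$, by \eqref{E:sharp} in the case of a strip. Otherwise $x$ is next to a
zone and next to the bottom contour. Then $y:=x_2+k+b$ satisfies $y\ge b/2$ and
$N-|x_1|\le2y$. If the bottom contour passes $x$ on a strand other than the main
one, we again gain $cb$. Suppose it does so on the main strand, and say
$x_1\ge0$. The vectors $p-x$ and $q-x$ have length at least $y$, and lie in the
cone $\{z:z_2\le0,\ z_1\le2|z_2|\}$, whose opening is less than $180^\circ$. By
the sharp triangle inequality, cutting the main strand at $x$ gains $cb$. This
proves \eqref{E:well}.

Since $\zeta\ge\eta$, Lemmas \ref{L:grad} and \ref{L:static} give
\[
 I(\nu)\le\frac{CN^4\bigl(\Delta\,\bw(U')+\bw(\din U')\bigr)}{\bw(\Omega)}
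 \le N^C(\Delta+e^{-cb}).
\]
For large $K'$ this is \eqref{E:afford} with $B=0$.

\emph{Step 3.} Lower $\zeta$ so that it equals $\eta^{k,0}$ on the plus arcs of
the diagram and $-1$ on the minus arcs, and keep this rule from now on. Then
$\zeta\le\eta$ off the buffers, so Lemma \ref{L:excess} applies. Shrink the three
upper chords to points and delete them. During this and all later motions the
excess is $\tau(u-v)-\rho(u,v)$.

On route A, move $u$ and $v$ symmetrically up the sides and along the top until
they meet. Here $\tau(u-v)=|u-v|\tau_1$ and $\rho(u,v)\ge\min(|u-v|,2k)\tau_1$,
so the excess is at most $2m\tau_1$.

On route B, first move $u=(N,y)$ up to $a_4$. The only free sites are in SE, so
\[
 \rho(u,v)\ge\min\bigl(\tau(u-v),\ d_1+(y+k)_+\tau_1\bigr),\qquad
 \tau(u-v)\le d_2+(y+k)_+\tau_1.
\]
Thus the excess is at most $h$. Next move $v$ clockwise from $a_1$ to $a_7$. A
journey from $v$ to $a_4$ costs at least $2d_1$ if it uses SE, and at least $d_3$
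if SW is the only free arc it uses. As $\tau(u-v)\le d_*$, the excess is at most
$\max(d_*-2d_1,d_*-d_3)\le\max(h',h)$. Finally move $u$ and $v$ symmetrically as
on route A. A journey between them costs at least $2d_1$ if it uses SW or SE, and
at least $\tau(u-v)$ otherwise. The excess is at most $\max(h',0)$.

Both routes end with $s\equiv1$ and $\zeta=\eta^{k,0}\ge\eta$. It remains to
check compatibility in Step 3. The chord $vu$ always has slope in $[0,1]$, so its
$2\theta$-diamond can leave $Q$ only through the top or the bottom. At the top it
meets only minus sites. At the bottom it meets only the strip. Indeed, the chord
must then be within angle $2\theta$ of horizontal, and each of its ends is either
$a_1$ or a point at height at least $m-b$ on a vertical side. \qed

\section{Proof of Theorem \ref{T:main}$(ii)$}

There are now no free sites, so $\rho=\tau$ and $\zeta=s$. Let $A_1,\dots,A_4$ be
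the four strips if $d_1\ge d_1'$, and the four corner arcs otherwise. After a
global spin flip we may assume that the boundary condition $\eta$ is plus exactly
on these arcs. Relabel their ends counterclockwise so that $A_j$ runs from
$a_{2j-1}$ to $a_{2j}$. The segments
\[
 a_1a_2,\quad a_2a_3,\quad a_1a_3,\quad a_1a_4,\quad a_2a_5,\quad a_1a_5
\]
have $\tau$-lengths $\alpha,\alpha',d_2,\delta,\delta',d_4$ respectively. Here
$(\delta,\delta')=(d_3,d_3')$ in the first case and $(d_3',d_3)$ in the second.
Since $\tau_1\le\tau(1,1)\le2\tau_1$, we have $k\ge N/3$ in the first case and
$k\le N/2$ in the second. In both cases
\begin{equation}\label{E:ineq}
 \alpha'\le\alpha\le d_2\le d_4,\quad 2\alpha'\le\delta\le d_4,\quad
 \alpha+\alpha'\le\delta',\quad d_4-\delta\le d_2-\alpha.
\end{equation}
All but the last of these follow at once from the bounds just given and
\eqref{E:order}. The last one reads $d_4-d_3\le m\tau_1\le d_2-d_1$ in the first
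case. In the second case, convexity gives
\[
 d_4-d_3'\le2k(\tau(1,1)-\tau_1)\le k\tau(1,1)\le d_2-d_1'.
\]

A \emph{reconnection} turns one noncrossing pairing into another by replacing
two pairs $pq$, $p'q'$ with $qp'$, $pq'$, where $p,q,p',q'$ are in cyclic order.
It merges two blocks or splits one. Its \emph{height} is
$\tau(p-p')+\tau(q-q')$ plus the $\tau$-lengths of the other pairs.

\medskip
\emph{The upper bound.} Let $\pi_-$ be the pairing with four blocks and $\pi_+$
the pairing with one block. Put
\[
 H=B_{-1}+4\alpha=\max(2d_2+2\alpha,\ d_2+d_4+\alpha+\alpha').
\]
Every sequence of reconnections from $\pi_-$ to $\pi_+$ contains one of height at
least $H$. Indeed, the first one has height at least $2d_2+2\alpha$. Consider
also the first one which puts two opposite arcs in the same block. According as
it starts from four, three or two blocks, its height is
\[
 2d_4+2\alpha,\qquad d_2+d_4+\alpha+\alpha'\qquad\text{or}\qquad2d_4+2\alpha'.
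\]
The middle number is at most the first, and is the average of the third and
$2d_2+2\alpha$. This proves the assertion.

Let $U$ be the event that the pairing given by the open contours can be reached
from $\pi_-$ by reconnections of height less than $H$. Lemma \ref{L:static},
applied to the straight diagrams of $\pi_-$ and $\pi_+$, shows that $U$ and $U^c$
both have weight at least $N^{-C}e^{-4\alpha}$.

Suppose that the flip at $x$ takes $\sigma$ out of $U$. This flip merges two or
three blocks, or does the reverse. So it amounts to one or two reconnections
among the ends of the open contours passing next to $x$, and one of these has
height at least $H$. Cut these contours at $x$. By the triangle inequality, the
resulting strands and the other open contours have total cost at least $H-C$.
Thus $\bw(\din U)\le N^Ce^{-H}$, and \eqref{E:bottle} gives the upper bound.

\medskip
\emph{The lower bound.} A route can carry out a reconnection which merges two
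blocks as follows. Let $z$ be the intersection of the diagonals $pp'$ and $qq'$.
Create bends in the chords $pq$ and $p'q'$, at $q$ and $p'$, and move both to
$z$. Regroup the four segments as $qzp'$ and $pzq'$. Move the bends to $q$ and
$q'$, and delete them. By convexity the energy never exceeds the height of the
reconnection. After the regrouping, both chords bulge toward their plus sides. By
Lemma \ref{L:excess}, the excess is therefore at most the height minus the least
energy of a pairing strictly finer than the final one.

We start from $s\equiv-1$. In Steps 1--4 we have $\zeta\le\eta$.

\emph{Step 1.} Grow the chords $a_1a_2$ and $a_3a_4$, sliding their ends outward
from the midpoints of $A_1$ and $A_2$. The excess is zero. Reconnect them into
$a_2a_3$ and $a_1a_4$, with excess at most $2d_2-2\alpha$.

\emph{Step 2.} Grow $a_5a_6$, which does not change the excess. Reconnect
$a_1a_4$ and $a_5a_6$ into $a_4a_5$ and $a_1a_6$; the height is
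$d_2+d_4+\alpha'$. The pairings of $a_1,\dots,a_6$ with more than one block have
energy $3\alpha$, $\alpha+\alpha'+\delta$ or $\alpha+2\delta'\ge3\alpha$. By
\eqref{E:ineq}, the excess is at most
\[
 \max(d_2+d_4+\alpha'-3\alpha,\ d_2+d_4-\alpha-\delta)\le B_{-1}.
\]

\emph{Step 3.} Create a bend in $a_1a_6$ at $a_1$, and move it straight to $a_8$.
The energy is at most $d_2+3\alpha'$, and the pairing with one block has energy
$2\alpha'+\delta'$. By \eqref{E:ineq}, the excess is at most
\[
 \max(d_2+3\alpha'-3\alpha,\ d_2+2\alpha'-\alpha-\delta,\
 d_2+\alpha'-\delta')\le B_{-1}.
\]

\emph{Step 4.} Regroup the bent chord as two chords $a_8a_1$ and $a_6u$ with
$u=a_8$, and slide $u$ along $A_4$ to $a_7$. When $u=a_8$, the triangle
inequality shows that each pairing of the eight ends has at least the energy of
some noncrossing pairing of $a_1,\dots,a_6$. So the bound of Step 3 holds at the
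start. Now fix a pairing, and let $a_j$ be the partner of $u$ in it. The points
$a_6,u,a_8,a_j$ are in cyclic order on a convex curve, so
\[
 \tau(u-a_6)-\tau(u-a_j)\le\tau(a_8-a_6)-\tau(a_8-a_j).
\]
Hence the excess never exceeds its initial value.

\emph{Step 5.} We have reached the straight diagram of $\pi_+$, with
$\zeta=\eta$. Shrink each chord to the midpoint of its minus arc and delete it.
Now $\zeta\ge\eta$, and each minus arc forms its own block. Lemma \ref{L:excess},
with the signs exchanged, applies with excess zero.

It remains to check that the $2\theta$-diamonds do not overlap when $\theta$ is a
small absolute constant. The bounds on $k/N$ show that in Steps 1 and 2 the
diagonals cross at an angle between $36^\circ$ and $144^\circ$. The two chords
involved stay in opposite sectors at the crossing point $z$, also while they are
being grown. The diamond of a segment in such a sector lies in the sector widened
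by $O(\theta)$, so the two chords do not interfere. The angle at a bend is at
least that of its sector, so neither do the two segments of one chord. In Steps 3
and 4 the two segments involved are separated in the same way, because the angle
$a_1a_8a_6$ is at least $90^\circ$. All other pairs of chords are at distance at
least $N/10$.

We have thus constructed a route satisfying \eqref{E:afford} with $B=B_{-1}$, and
Lemma \ref{L:route} gives the lower bound. \qed

\end{document}
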